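\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title[A short proof of partial mass concentration]{A short proof of partial mass concentration for fast diffusion with quartic attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrillo, Delgadino, Frank and Lewin determined when the minimizer of the fast diffusion free energy with quartic attraction contains a Dirac delta, and computed its mass. We give a short, self-contained proof of their theorem. The minimizer is obtained from a minimum point of a function of two real variables. One integration by parts then gives both the critical exponent and the concentrated mass.
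\end{abstract}

\maketitle

\section{Introduction}

The aggregation-diffusion equation
\[
\partial_t\rho=\Delta\rho^q+\nabla\cdot(\rho\,\nabla W_\lambda\ast\rho),
\qquad W_\lambda(x)=|x|^\lambda/\lambda,
\]
describes a population in $\R^N$ whose members diffuse and attract each other. We consider fast diffusion, $0<q<1$, and $\lambda>0$. The associated free energy is
\begin{equation}\label{eq:F}
\cF[\mu]=-\frac1{1-q}\int_{\R^N}\rho^q\,\rd x
+\frac1{2\lambda}\iint_{\R^N\times\R^N}|x-y|^\lambda\,\rd\mu(x)\,\rd\mu(y),
\end{equation}
where $\mu=\rho\,\rd x+\mu_{\rm s}$ is the Lebesgue decomposition of the probability measure $\mu$. We work in the set $\cP_\lambda(\R^N)$ of probability measures with a finite moment of order $\lambda$. These are exactly the ones for which the double integral is finite.

Carrillo, Delgadino, Dolbeault, Frank and Hoffmann~\cite{CDDFH} showed that $\cF$ is bounded from below precisely when $q>N/(N+\lambda)$. In that range they obtained a minimizer $\mu_*=\rho_*\,\rd x+M_*\delta_0$ with a radial density
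\begin{equation}\label{eq:spaces}
\rho_*\in L^q(\R^N)\cap L^1(\R^N)\cap L^1(\R^N,|x|^\lambda\,\rd x),
\end{equation}
and proved its uniqueness up to translations for $2\le\lambda\le4$. They left open whether $M_*$ can be positive. Carrillo, Delgadino, Frank and Lewin~\cite{CDFL} showed that it can, by computing $M_*$ for $\lambda=4$. Concentration has since been studied for the evolution equation with an external potential~\cite{CGV,CFG} and for minimizers on the sphere~\cite{FP}. We know of no other proof of the theorem of~\cite{CDFL}.

Our goal is to give a simpler one. As observed in~\cite{CDFL}, for $\lambda=4$ the Euler--Lagrange equation says that $\rho_*^{q-1}$ is a quadratic polynomial in $|x|^2$, with two unknown coefficients $B$ and $L$. Most of the work in~\cite{CDFL} is the study of a curve of solutions $L\mapsto B(L)$. The curve is constructed and then differentiated using the implicit function theorem. The mass is shown to decrease along it and to vanish at infinity, and its value at $L=0$ is computed from beta integrals. A candidate is selected according to this value, and its minimality among radial measures follows by convexity.

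We replace the study of this curve by two observations.
\begin{itemize}
\item All the conditions that $(B,L)$ must satisfy, with or without concentration, hold at a minimum point of one explicit function on $[0,\infty)^2$. Such a point exists by compactness.
\item These conditions determine $M_*$ without our having to find $B$ or $L$. A virial identity writes an explicit constant as the difference of two non-negative terms, one proportional to $M_*$ and the other to $L$. Since $LM_*=0$, they are its positive and negative parts.
\end{itemize}

The tools behind both observations are classical. The first is convex duality; see Borwein and Lewis~\cite{BL} for its use in moment problems whose entropy optimizers may have a singular part. The second is an identity of Pohozaev type for the vector field $x/|x|^2$, which is familiar from the proof of Hardy's inequality. Our last step is the convexity argument of~\cite{CDFL}. We run it at fixed center of mass, following an idea of Lopes~\cite{Lopes}, so that it applies to non-radial measures without rearrangement. No result of these papers is assumed.

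Section~\ref{sec:quartic} contains the statement and its proof, and Section~\ref{sec:discussion} comments on the scope of the argument.

\section{The quartic case $\lambda=4$}\label{sec:quartic}

The critical exponent found in~\cite{CDFL} is
\[
\boxed{q_N(4):=\frac{N-2}{N+2}\left(1+\frac4{3N}\right)=\frac{N-2}{N}\cdot\frac{3N+4}{3N+6}.}
\]
It is smaller than $\frac{N-2}N$ when $N\ge3$. Moreover, the difference
\begin{equation}\label{eq:dimension}
q_N(4)-\frac N{N+4}=\frac{4\,(N^2-4N-8)}{3N(N+2)(N+4)}
\end{equation}
is negative for $1\le N\le5$ and positive for $N\ge6$.

\begin{theorem}\label{main}
Let $N\ge1$, $\lambda=4$ and $\frac N{N+4}<q<1$. Up to translations, $\cF$ has exactly one minimizer in $\cP_4(\R^N)$. It has the form $\mu_*=\rho_*\,\rd x+M_*\delta_0$, where $\rho_*$ is radial and satisfies~\eqref{eq:spaces}. The concentrated mass is
\begin{enumerate}
\item[(a)] $M_*=0$ for $N\le5$;
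\item[(b)] $\displaystyle M_*=\frac32\,\frac{q_N(4)-q}{\frac{N-2}N-q}>0$ for $N\ge6$ and $q<q_N(4)$;
\item[(c)] $M_*=0$ for $N\ge6$ and $q\ge q_N(4)$.
\end{enumerate}
\end{theorem}

Radial measures have their center of mass at the origin, so $\mu_*$ is the only radial minimizer. Theorem~\ref{main} therefore contains~\cite[Thm.~1]{CDFL}, which is stated for radial pairs $(\rho,M)$ and $q<\frac N{N+2}$. The statements about larger $q$ and non-radial measures are known from~\cite{CDDFH}; here they come from the same proof.

\subsection*{Proof of Theorem~\ref{main}}
Integrals are over $\R^N$, and we write $\theta:=\frac N{N+2}$. For $B,L\ge0$ let
\[
V_{B,L}(x):=\frac{|x|^4}4+\frac B2\,|x|^2+L,
\qquad
\rho_{B,L}:=\left(\frac{1-q}q\,V_{B,L}\right)^{-\frac1{1-q}}.
\]
This relation between $\rho$ and $V>0$ gives
\begin{equation}\label{eq:rules}
V\rho=\frac q{1-q}\,\rho^q,
\qquad
\frac{\rd(\rho^q)}{\rd V}=-\rho .
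\end{equation}
In particular, $\rho^q$ is a decreasing convex function of $V$. Note also that the assumption $q>\frac N{N+4}$ means $\frac{4q}{1-q}>N$.

The next lemma provides the candidate and its concentrated mass.

\begin{lemma}\label{candidate}
Let $\lambda=4$ and $\frac N{N+4}<q<1$.
\begin{enumerate}
\item[(a)] There are $B_*>0$ and $L_*\ge0$ such that $\rho_*:=\rho_{B_*,L_*}$ satisfies~\eqref{eq:spaces} and
\begin{equation}\label{eq:conditions}
\int|x|^2\rho_*\,\rd x=\theta B_*,\qquad
M_*:=1-\int\rho_*\,\rd x\ge0,\qquad
L_*M_*=0.
\end{equation}
\item[(b)] If $q\ge\frac{N-2}N$, then $M_*=0$. Otherwise,
$\displaystyle M_*=\frac32\,\frac{(q_N(4)-q)_+}{\frac{N-2}N-q}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{candidate}]
\textit{Part (a).}
Define $G:[0,\infty)^2\to(0,\infty]$ by
\[
G(B,L):=\int\rho_{B,L}^q\,\rd x+\frac\theta4\,B^2+L .
\]
This function is finite for $L>0$, because $\frac{4q}{1-q}>N$. It is lower semicontinuous by Fatou's lemma, and it tends to infinity as $B+L\to\infty$. Hence it attains a finite minimum at some point $(B_*,L_*)$. By~\eqref{eq:rules}, at this point
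\begin{equation}\label{eq:gradient}
\partial_BG=\frac12\left(\theta B_*-\int|x|^2\rho_*\,\rd x\right),
\qquad
\partial_LG=1-\int\rho_*\,\rd x .
\end{equation}
These formulas hold for the right derivatives, a priori with values in $[-\infty,\infty)$, and also for the left derivative in a variable which is positive. Indeed, $G$ stays finite when a variable is increased or halved, since $V$ is then at worst halved. The difference quotients of $\rho_{B,L}^q$ are therefore integrable. They are monotone by convexity, so monotone convergence applies.

At a minimum point, both right derivatives are non-negative. This gives $B_*>0$ and $M_*\ge0$. The derivative in a positive variable must vanish, which gives the two equalities in~\eqref{eq:conditions}. Finally, $\rho_*^q$ is integrable because $G(B_*,L_*)<\infty$, and then so is $|x|^4\rho_*$ by~\eqref{eq:rules}.

\smallskip
\noindent\textit{Part (b).}
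If $L_*=0$, then $\rho_*$ behaves like a positive multiple of $|x|^{-2/(1-q)}$ at the origin. For $q\ge\frac{N-2}N$ this is not integrable, so in that case $L_*>0$ and $M_*=0$.

Now let $q<\frac{N-2}N$, so that $N\ge3$, and write $r=|x|$. The function $r^{N-2}\rho_*^q$ tends to zero as $r\to0$, where it is $O(r^{N-2/(1-q)})$, and as $r\to\infty$, where it is $O(r^{N-2-4q/(1-q)})$. By~\eqref{eq:rules},
\[
\frac{\rd}{\rd r}\big(r^{N-2}\rho_*^q\big)
=\left[\frac{(N-2)(1-q)}q\left(\frac{r^2}4+\frac{B_*}2+\frac{L_*}{r^2}\right)-r^2-B_*\right]\rho_*\,r^{N-1}.
\]
We integrate over $(0,\infty)$, insert~\eqref{eq:conditions} and divide by $B_*$ to get
\[
(N-2)(1-q)\left(\frac\theta4+\frac{1-M_*}2+A\right)=q\,(\theta+1-M_*),
\qquad
A:=\int\frac{L_*\,\rho_*}{B_*|x|^2}\,\rd x .
\]
Here $A=0$ if $L_*=0$. If $L_*>0$, then $\rho_*$ is bounded and $0<A<\infty$. Collecting terms, we obtain the virial identity
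\begin{align}
\frac{N-2-Nq}2\,M_*-(N-2)(1-q)\,A
&=\frac{(N-2)(3N+4)(1-q)-8(N+1)q}{4(N+2)}\nonumber\\
&=\frac{3N}4\,\big(q_N(4)-q\big).\label{eq:virial}
\end{align}
The left side is the difference of two non-negative numbers, and at least one of them is zero because $L_*M_*=0$. The first is therefore the positive part of the right side. This is the claimed formula.
\end{proof}

By~\eqref{eq:dimension} and the inequality preceding it, this value of $M_*$ is the one in (a)--(c) of Theorem~\ref{main}. It remains to show that $\mu_*:=\rho_*\,\rd x+M_*\delta_0$ is the unique minimizer up to translations.

Let $\mu=\rho\,\rd x+\mu_{\rm s}\in\cP_4(\R^N)$, translated so that $\int x\,\rd\mu=0$. Put $V_*:=V_{B_*,L_*}$, $S_{ij}:=\int x_ix_j\,\rd\mu$ and $s:=\sum_iS_{ii}=\int|x|^2\,\rd\mu$. We expand $|x-y|^4=(|x|^2+|y|^2-2x\cdot y)^2$, and then use $\sum_{i,j}S_{ij}^2\ge s^2/N$ and $(s-\theta B_*)^2\ge0$:
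\begin{align}
\frac18\iint|x-y|^4\,\rd\mu(x)\,\rd\mu(y)
&=\frac14\int|x|^4\,\rd\mu+\frac{s^2}4+\frac12\sum_{i,j}S_{ij}^2\nonumber\\
&\ge\frac14\int|x|^4\,\rd\mu+\frac{s^2}{4\theta}
\ \ge\ \int V_*\,\rd\mu-\frac\theta4B_*^2-L_* .\label{eq:interaction}
\end{align}
Both inequalities are equalities for $\mu_*$, which is radial and has $s=\theta B_*$. Next, for $x\ne0$, the strictly convex function $t\mapsto V_*(x)\,t-\frac{t^q}{1-q}$ on $[0,\infty)$ has its minimum at $t=\rho_*(x)$, with value $-\rho_*(x)^q$. Thus
\[
V_*\rho-\frac{\rho^q}{1-q}+\rho_*^q\ge0,
\]
with equality exactly where $\rho=\rho_*$. In particular $\rho^q$ is integrable, and~\eqref{eq:interaction} gives
\[
\cF[\mu]+G(B_*,L_*)
\ \ge\ \int\left(V_*\rho-\frac{\rho^q}{1-q}+\rho_*^q\right)\rd x+\int V_*\,\rd\mu_{\rm s}
\ \ge\ 0 .
\]
For $\mu=\mu_*$ equality holds throughout, since the last integral is $L_*M_*=0$. Hence $\mu_*$ is a minimizer. Conversely, if $\mu$ is a minimizer, both integrals vanish. Then $\rho=\rho_*$ almost everywhere, and $\mu_{\rm s}$ is concentrated at the origin because $V_*>0$ elsewhere. As $\mu$ has mass one, $\mu=\mu_*$. This proves Theorem~\ref{main}.\qed

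\begin{remark}[The singular profile]
The proof of Lemma~\ref{candidate}(b) also shows that $L_*>0$, that is, $\rho_*$ is bounded, exactly when $q>q_N(4)$. For $q\le q_N(4)$ we have $\rho_*=\rho_{B_*,0}$, and the substitution $x=\sqrt{B_*}\,y$ in~\eqref{eq:conditions} gives
\[
B_*^{\frac2{1-q}-\frac N2}=\frac1\theta\int|y|^2\rho_{1,0}(y)\,\rd y .
\]
This recovers the explicit minimizer of~\cite{CDFL}. The formulas there are written for the kernel $|x|^4$ rather than $|x|^4/4$, which dilates $\mu_*$ and leaves $M_*$ unchanged.
\end{remark}

\section{Discussion}\label{sec:discussion}

The proof shows that $\min\cF=-\min G$ and that $M_*$ is the slope $\partial_LG$ at the minimum point of $G$. Concentration thus means that this point lies on the edge $L=0$ of the quadrant, with a strictly positive slope. Identity~\eqref{eq:virial} decides whether this happens. It holds for $L_*>0$ as well as for $L_*=0$, which is why we never need to compare different solutions of the Euler--Lagrange equation.

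The curve of solutions in~\cite{CDFL} also yields formal minimizers of infinite free energy for some $q\le\frac N{N+4}$. These lie outside the theorem, and our argument does not address them, since $G$ is then identically infinite. Nor does it prove the concentration observed numerically in~\cite{CDFL} for larger $\lambda$. There the virial identity involves further moments of $\rho_*$, which do not cancel as the second moment does here.

\end{document}
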